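# A short proof of the Bartsch–Javanpeykar–Levin theorem on symmetric powers of ruled surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a curve of genus $g\le m$. Bartsch, Javanpeykar and Levin proved that $\mathrm{Sym}^m(C\times\mathbb P^1)$ is arithmetically and geometrically special and has the potential weak Hilbert property. For $g\ge 2$ they deduced that it is a counterexample to the puncturing problems of Hassett and Tschinkel. We give a short proof of all of this, using one chart supplied by Lagrange interpolation. We also observe that a rational surface with twelve nodes is already a counterexample to both puncturing problems.

## 1. Introduction

All fields have characteristic zero, varieties are integral, and "dense" means Zariski dense. We use the following definitions from [BJL].

- A projective variety over an algebraically closed field $k$ is *arithmetically special* if it has a model over a finitely generated subfield $L\subset k$ with dense $L$-points.
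- A variety $X$ over $k$ is *geometrically special* if a dense set of points $x\in X(k)$ has the following property: there are a smooth affine pointed curve $(D,d)$ and a sequence of morphisms $(D,d)\to(X,x)$ whose graphs have dense union in $D\times X$.
- A *ramified cover* is a finite surjective non-étale morphism of normal varieties. A normal projective variety $X$ over $K$ has the *weak Hilbert property* if $X(K)\setminus\bigcup_i\pi_i(Y_i(K))$ is dense for every finite family of ramified covers $\pi_i\colon Y_i\to X$.
- Integral points on a variety over a number field are *potentially dense* if some model, over some ring of $\Sigma$-integers of a finite extension, has dense integral points. Here $\Sigma$ is a finite set of places.

Let $C$ be a smooth projective geometrically connected curve of genus $g$ over a field $K$, with Jacobian $J$. Fix $m\ge\max(g,1)$ and put
$$S=C\times\mathbb P^1,\qquad X=\mathrm{Sym}^m S=S^m/\mathfrak S_m,\qquad N=2m-g.$$
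The variety $X$ is normal and projective. Let $\Delta\subset S^m$ be the locus where two coordinates coincide, and let $Z\subset X$ be its image.

**Theorem** ([BJL, Theorems A, B, E and Remark F]).

**(a)** *If $K$ is algebraically closed, then $X$ is arithmetically special and geometrically special.*

**(b)** *If $K$ is finitely generated, then $X_L$ has the weak Hilbert property for some finite extension $L/K$.*

**(c)** *If $g\ge2$, then $X$ has canonical singularities and $Z$ has codimension two. If moreover $K$ is a number field, then rational points are potentially dense on $X$, but integral points are not potentially dense on $X\setminus Z$.*

**(d)** *If $g\ge 2$ and $K$ is algebraically closed, then no finite étale cover of $X$, or of a resolution of $X$, dominates a positive-dimensional variety of general type. However, a finite étale cover of $X\setminus Z$ dominates $C$.*

Parts (c) and (d) answer the arithmetic and geometric puncturing problems of [HT] in the negative.

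### Previous work and what is new

Cadorel, Campana and Rousseau [CCR] proved that $X$ is special and contains a dense entire curve. They credit Levin with the application to puncturing. The only complete proof of the Theorem that I know is in [BJL]. It works fibre by fibre over $\mathrm{Sym}^m C$, where the general fibres are twisted forms of $(\mathbb P^1)^m$.

Our proof uses instead that $X$ is birational **over $J$** to $J\times\mathbb A^N$. The birational equivalence between $X$ and $\mathrm{Sym}^m C\times \mathbb A^m$ is an instance of the no-name lemma and is recorded by Kollár [Ko, Lemma 7]. We prove it directly.

What is new is the short derivation of the whole Theorem from this chart. Birationality alone does not give (b), because $X$ is singular and the weak Hilbert property can be lost on passing to a singular model [BJL, Remark 7.11]. The morphism $X\to J$ takes care of this.

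| Assertion | Used in [BJL] | Replaced here by |
|---|---|---|
| Potential density | Galois descent on twisted forms of $(\mathbb P^1)^m$ | Lagrange interpolation |
| Geometric specialness | Results of [JR], then two successive liftings of covering families | One explicit family of maps |
| Weak Hilbert property | Demazure's theorem on flag varieties, the Hilbert property of homogeneous spaces [BFP], the mixed fibration theorem [Lu], birational invariance | One Stein factorization |
| Canonical singularities | Crepancy of the Hilbert–Chow morphism | An invariant volume form |
| Part (d) | Specialness of $X$ [CCR], and Campana's theorem on étale covers of special varieties | Constancy of forms on abelian varieties |

### Quoted results

Besides textbook algebraic geometry, we use the following arithmetic theorems. All of them are also inputs to [BJL]. We use no result proved in [BJL].

**(I)** An abelian variety over a finitely generated field has dense rational points over some finite extension (Frey–Jarden [FJ1]; see [Ja, Corollary 3.8]).

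**(II)** An abelian variety with dense rational points over a finitely generated field has the weak Hilbert property [CDJLZ, Theorem 1.3].

**(III)** Let $K$ be finitely generated. Given finitely many irreducible finite étale covers, each of degree at least $2$, of a nonempty open subset of $\mathbb A^N_K$, some $K$-point of that subset lifts to a $K$-point on none of them (Hilbert's irreducibility theorem; see [FJ2, Chapter 13]).

**(IV)** For a finite étale cover $V'\to V$ over a number field, the $\Sigma$-integral points of any given model of $V$ all lift to $V'(L')$ for a single number field $L'$ (Chevalley–Weil; see [HT]).

**(V)** A curve of genus at least $2$ has finitely many points over each number field (Faltings [Fa]).

Part (a) uses only (I). Results (II) and (III) are used only for (b).

## 2. The chart, and potential density

Suppose that $C$ has a rational point $c$. Define a morphism
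$$\alpha\colon X\to J,\qquad \sum_i(x_i,y_i)\longmapsto\Big[\sum_i x_i-mc\Big].$$

**Lemma 1.** *Some dense open subset $U\subset X$ is isomorphic over $J$ to an open subset of $J\times\mathbb A^N$.*

*Proof.* Choose a nonconstant $t\in K(C)$. Let $W\subset C^m$ be the dense open set on which $t(x_1),\dots,t(x_m)$ are finite and distinct. Regard $\mathbb A^m$ as the space of polynomials $P$ of degree less than $m$. By Lagrange interpolation, the map
$$W\times\mathbb A^m\to S^m,\qquad (x_1,\dots,x_m;P)\longmapsto\big(x_i,\,P(t(x_i))\big)_{i=1}^m$$
is an isomorphism onto the open set $W\times(\mathbb A^1)^m$. It is equivariant when $\mathfrak S_m$ permutes the $x_i$ and **fixes $P$**. Taking quotients identifies $(W/\mathfrak S_m)\times\mathbb A^m$ with an open subset of $X$, over $\mathrm{Sym}^m C$.

Since $C$ has a rational point, the generic fibre of $\mathrm{Sym}^m C\to J$ is the complete linear system of a line bundle of degree $m$ on $C_{K(J)}$. It is nonempty by Riemann–Roch, since $m\ge g$. So it is a projective space over $K(J)$, necessarily of dimension $m-g$. Thus $\mathrm{Sym}^m C$ is birational over $J$ to $J\times\mathbb A^{m-g}$, and the lemma follows. ∎

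If $K$ is finitely generated, (I) gives a finite extension $L/K$ such that
$$C(L)\neq\emptyset\quad\text{and}\quad J(L)\text{ is dense}.\tag{1}$$
Then $X(L)$ is dense by Lemma 1. This is the potential density asserted in (c). It also proves the arithmetic half of (a), since every curve descends to a finitely generated field.

## 3. Geometric specialness

In this section $K=k$ is algebraically closed. Let $V$ and $T$ be varieties and put $F=k(V)$. A family of morphisms $V\to T$ has dense union of graphs if the corresponding $F$-points are dense in $T_F$. Indeed, the closure of that union then contains the generic fibre of $V\times T\to V$.

We need the following standard fact. For hyperelliptic curves in their Jacobians, compare [GH].

**Lemma 2.** *Let $h\colon V\to A$ be a morphism to an abelian variety whose image lies in no proper closed subgroup. Then the multiples of $h\in A(F)$ are dense in $A_F$.*

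*Proof.* Their closure $B$ in $A_{\overline F}$ is a closed subgroup, so its torsion points are dense in it. All torsion points of $A(\overline F)$ lie in $A(k)$. Hence $B$ is the base change of a closed subgroup $B_0\subset A$. Since $h\in B(\overline F)$, we have $h(V)\subset B_0$. Therefore $B_0=A$. ∎

Take any point $x=(p,u)\in U(k)\subset J(k)\times k^N$. Choose an affine neighbourhood $D\subset C$ of $c$ and a nonzero regular function $s$ on $D$ with $s(c)=0$. Put $h(z)=[z-c]$, and define
$$f_{n,v}\colon D\to J\times\mathbb A^N,\qquad f_{n,v}(z)=\big(p+n\,h(z),\ u+s(z)\,v\big)\qquad(n\in\mathbb Z,\ v\in\mathbb Z^N).\tag{2}$$

The corresponding $k(D)$-points form the product $(p+\mathbb Zh)\times(u+s\mathbb Z^N)$. The first factor is dense by Lemma 2, since $C$ generates $J$. The second is dense since $s\ne0$ and the characteristic is zero. So the graphs have dense union in $D\times J\times\mathbb A^N$, and the part of this union in $D\times U$ is dense in $D\times U$.

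Each $f_{n,v}$ sends $c$ to $x\in U$, so it defines a rational map $D\dashrightarrow X$. This extends to a morphism $(D,c)\to(X,x)$ because $X$ is projective. These countably many morphisms have dense union of graphs, which completes the proof of (a). ∎

## 4. The weak Hilbert property

We prove (b) for every finite extension $L$ satisfying (1). Rename $L$ as $K$. Choosing a point first in the base and then in its fibre is the usual method for fibrations (compare [BFP, CDJLZ, Lu]). With the chart, the full argument is short.

Let $\pi_i\colon Y_i\to X$ be finitely many ramified covers. Shrink $U$ so that it lies in a prescribed nonempty open subset of $X$ and every $\pi_i$ is étale over it. It suffices to find one point of $U(K)$ that lifts to no $Y_i(K)$.

Let $Y_i\to J_i\to J$ be the Stein factorization of $\alpha\circ\pi_i$. Thus $J_i$ is the normalization of $J$ in the algebraic closure of $K(J)$ in $K(Y_i)$, and the generic fibre of $Y_i\to J_i$ is geometrically irreducible. By [EGA, 9.7.7], there is a dense open set $V\subset\alpha(U)$ such that, for each $i$, the fibres of $Y_i\to J_i$ over points above $V$ are geometrically irreducible.

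By (II), choose $a\in V(K)$ that does not lift to $J_i(K)$ for any $i$ with $J_i\to J$ ramified. The fibre $U_a$ is a nonempty open subset of $\mathbb A^N_K$. For those indices $i$, no point of $U_a(K)$ lifts to $Y_i(K)$.

Now suppose that $J_i\to J$ is étale. Then $X_i=X\times_JJ_i$ is finite étale over $X$, hence normal. It is irreducible, because its dense open subset $U\times_JJ_i$ is open in $J_i\times\mathbb A^N$. The finite surjective morphism $Y_i\to X_i$ has degree $d_i\ge2$. Otherwise it would be an isomorphism by normality, and $\pi_i$ would be étale.

For each $b\in J_i(K)$ above $a$, take the fibre over $b$ of the finite étale morphism
$$\pi_i^{-1}(U)\to U\times_JJ_i.$$
This fibre is a finite étale cover of $U_a$ of degree $d_i\ge 2$, and it is irreducible by the choice of $V$. There are finitely many pairs $(i,b)$, and every $K$-point of $Y_i$ above $U_a$ lies on one of these covers. By (III), some point of $U_a(K)$ lifts to none of them. This proves (b). ∎

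## 5. Puncturing

Let $g\ge2$, so that $m\ge 2$. The locus $\Delta$ has codimension two in $S^m$, so $Z$ has codimension two in $X$. The quotient map $q\colon S^m\to X$ restricts to a finite étale cover
$$S^m\setminus\Delta\to X\setminus Z,$$
whose source dominates $C$ by projection. This is the last assertion of (d).

**Integral points.** Let $K$ be a number field. By (IV), the integral points of any model of $X\setminus Z$, over any ring of $\Sigma$-integers of a finite extension, lie in $q(S^m(L'))$ for some number field $L'$. By (V), $C(L')$ is finite. So these points lie in a closed subset of dimension at most $m<\dim X$, and they are not dense.

**Canonical singularities.** This fact is known [AA]. We give the standard direct argument, working over $\overline K$.

Given $m$ points of $S$, choose an open set $S_0$ containing them and carrying a nowhere vanishing regular $2$-form $\omega$. Since $2$-forms commute, the volume form
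$$\Omega=\mathrm{pr}_1^*\omega\wedge\dots\wedge\mathrm{pr}_m^*\omega$$
on $S_0^m$ is $\mathfrak S_m$-invariant. So $\Omega=q^*\eta$ for a rational top-degree form $\eta$ on $X_0=\mathrm{Sym}^m S_0$. As $q$ is étale in codimension one, $\eta$ has divisor zero on $X_0$. Hence $K_X$ is Cartier, with local generator $\eta$.

Let $E$ be a prime divisor on a resolution of $X_0$. Normalize the resolution in the function field of $S^m$, and choose a prime divisor $E'$ above $E$, with ramification index $e$. This normalization maps to $S_0^m$, where $\Omega$ is regular. Therefore
$$0\le\operatorname{ord}_{E'}\Omega=e\operatorname{ord}_E\eta+e-1.$$
The discrepancy $\operatorname{ord}_E\eta$ is thus an integer greater than $-1$, so it is nonnegative. This completes (c).

**Étale covers.** The étale fundamental group is a birational invariant of smooth proper varieties, and $\mathbb P^N$ is simply connected. By Lemma 1, every connected finite étale cover of a resolution of $X$ is therefore birational to $J'\times\mathbb P^N$, where $J'$ is a connected finite étale cover of $J$. In particular, $J'$ is an abelian variety. Covers of $X$ have the same description, since they pull back to a resolution. Each such cover is dominated by an abelian variety $A$, namely the product of $J'$ with $N$ elliptic curves.

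Suppose that $A\dashrightarrow T$ is dominant, with $T$ smooth projective of dimension $d>0$. The $r$-canonical forms on $T$ pull back injectively to global sections of the trivial bundle $(\Omega_A^d)^{\otimes r}$. Such sections are constant, so the ratio of any two nonzero $r$-canonical forms on $T$ is constant. All plurigenera of $T$ are therefore at most $1$, and $T$ is not of general type. This proves (d), and the Theorem. ∎

## 6. Two complements

Neither of these is needed for the Theorem.

### A two-dimensional counterexample

To disprove the puncturing conjectures themselves, one needs neither symmetric powers nor Jacobians.

**Proposition 3.** *There is a projective surface $T$, rational over $\mathbb Q$, whose geometric singularities are twelve nodes and whose smooth locus has an étale double cover dominating a curve of genus two. Both puncturing problems have a negative answer for $(T,\operatorname{Sing}T)$.*

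*Proof.* Let $C$ be the genus two curve $y^2=x^6+1$. Let $T$ be the quotient of $C\times\mathbb P^1$ by the involution
$$(x,y,z)\mapsto(x,-y,-z).$$
The function field of $T$ is $\mathbb Q(x,yz)$, so $T$ is rational. Thus $T(\mathbb Q)$ is dense. A resolution of $T_{\overline{\mathbb Q}}$ is simply connected and dominates no positive-dimensional variety of general type.

The involution has $6\cdot2=12$ geometric fixed points and acts by $-1$ on the tangent space at each. Their images are nodes, which are canonical. Away from them the quotient map is an étale double cover dominating $C$. By (IV) and (V), integral points on $T\setminus\operatorname{Sing}T$ are not potentially dense. ∎

The examples in [BJL] have dimension at least four, and two is the least possible dimension. Such nodal surfaces are classical (see [DMP]), but I know of no earlier use of them for these problems.

### An elliptic factor

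Lemma 2 also replaces the Hilbert scheme argument of [BJL, §4] in the proof of their Theorem C. We keep their choice of sections and base points.

**Proposition 4.** *Let $\pi\colon C\to E$ be a surjection onto an elliptic curve over an algebraically closed field, and let $m\ge g$. Then $Y=\mathrm{Sym}^m(C\times E)$ is arithmetically and geometrically special.*

*Proof.* Put $B=\mathrm{Sym}^m C$, and let $\sigma_n\colon B\to Y$ be induced by $x\mapsto(x,n\pi(x))$. Fix integers $r$ and $M\ge1$. Apply Lemma 2 to the surjection $M\pi^{\times m}\colon C^m\to E^m$ and translate by $r\pi^{\times m}$. This shows that
$$\bigcup_{n\equiv r\ (\mathrm{mod}\ M)}\sigma_n(B)\quad\text{is dense in }Y.\tag{3}$$

By the proof of Lemma 1, a dense open set $B_0\subset B$ is isomorphic to an open subset of $J\times\mathbb A^{m-g}$. By (I), $B$ has dense rational points over some finitely generated field of definition of $C$, $E$ and $\pi$. By (3), so does $Y$.

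The points $b=\sum x_i\in B_0$ with all $\pi(x_i)$ torsion are dense in $B$. By (3), the points $\sigma_r(b)$, for such $b$ and $r\in\mathbb Z$, are dense in $Y$. Fix one, and let $M\ge1$ kill every $\pi(x_i)$. Formula (2), with $m-g$ in place of $N$, gives maps $f_j\colon(D,c)\to(B,b)$ with dense union of graphs.

For $n\equiv r\pmod M$, all the maps $\sigma_n\circ f_j$ send $c$ to $\sigma_r(b)$. The closure of the union of their graphs contains $D\times\sigma_n(B)$ for each such $n$. By (3), it equals $D\times Y$. ∎

## References

[AA] D. Arapura, S. Archava, *Kodaira dimension of symmetric powers*, Proc. Amer. Math. Soc. 131 (2003), 1369–1372.

[BFP] L. Bary-Soroker, A. Fehm, S. Petersen, *On varieties of Hilbert type*, Ann. Inst. Fourier 64 (2014), 1893–1901.

[BJL] F. Bartsch, A. Javanpeykar, A. Levin, *Symmetric products and puncturing Campana-special varieties*, arXiv:2412.14931.

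[CCR] B. Cadorel, F. Campana, E. Rousseau, *Hyperbolicity and specialness of symmetric powers*, J. Éc. polytech. Math. 9 (2022), 381–430.

[CDJLZ] P. Corvaja, J. L. Demeio, A. Javanpeykar, D. Lombardo, U. Zannier, *On the distribution of rational points on ramified covers of abelian varieties*, Compos. Math. 158 (2022), 2109–2155.

[DMP] I. Dolgachev, M. Mendes Lopes, R. Pardini, *Rational surfaces with many nodes*, arXiv:math/0011087.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, troisième partie*, Publ. Math. IHÉS 28 (1966).

[Fa] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983), 349–366.

[FJ1] G. Frey, M. Jarden, *Approximation theory and the rank of abelian varieties over large algebraic fields*, Proc. London Math. Soc. (3) 28 (1974), 112–128.

[FJ2] M. Fried, M. Jarden, *Field Arithmetic*, 3rd ed., Springer, 2008.

[GH] D. Gvirtz-Chen, Z. Huang, *Rational curves and the Hilbert Property on Jacobian Kummer varieties*, arXiv:2205.04364.

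[HT] B. Hassett, Y. Tschinkel, *Density of integral points on algebraic varieties*, in *Rational Points on Algebraic Varieties*, Progr. Math. 199, Birkhäuser, 2001, 169–197.

[Ja] A. Javanpeykar, *Arithmetic hyperbolicity: automorphisms and persistence*, Math. Ann. 381 (2021), 439–457.

[JR] A. Javanpeykar, E. Rousseau, *Albanese maps and fundamental groups of varieties with many rational points over function fields*, Int. Math. Res. Not. 2022, no. 24, 19354–19398.

[Ko] J. Kollár, *Symmetric powers of Severi–Brauer varieties*, arXiv:1603.02104.

[Lu] C. Luger, *A mixed fibration theorem for Hilbert irreducibility on non-proper varieties*, arXiv:2410.13741.
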